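\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[linktoc=page]{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\subjclass[2020]{35Q30, 35B35, 76E30}
\keywords{3-D Navier-Stokes equation, Planar helical flow, Enhanced dissipation, Transition threshold}
\title[A short proof of stability for the planar helical flow]{A short proof of nonlinear stability for the planar helical flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
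In this paper, we give a short and self-contained proof of a theorem of Shi and Wang: for $\delta>1$, the planar helical flow on $\T_{2\pi}^2\times\T_{2\pi\delta}$ is nonlinearly stable under perturbations of size $c_0Re^{-7/4}$ in an anisotropic Sobolev norm. All the estimates in their statement are recovered. The proof consists of a linear contraction estimate, which is derived from a three-term system for Fourier coefficients, one product estimate, and one energy estimate for the velocity. It needs no resolvent bound, no Gearhart-Pr\"uss theorem and no weighted space-time norm.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec.1}

Fix $\delta>1$ and put $m=\delta^{-1}$. This paper concerns the forced Navier-Stokes equation
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_tU-\nu\Delta U+U\cdot\nabla U+\nabla P=\nu\,(\sin my,\cos my,0),\\
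\dv U=0,
\end{cases}
\end{equation}
for $(x_1,x_2,y)\in\T^3=\T_{2\pi}\times\T_{2\pi}\times\T_{2\pi\delta}$ and small viscosity $\nu=Re^{-1}$. With constant pressure, it is solved by the {\em planar helical flow}
$$
U^*=\delta^2(\sin my,\cos my,0).
$$
The question is how large a perturbation of $U^*$ may be, in terms of $\nu$, if the solution is to stay near $U^*$ for all time.

\subsection{Background and previous works}

The transition threshold problem asks for the least $\beta$ such that perturbations of size $o(\nu^\beta)$ do not destroy a given laminar flow, see \cite{TTRD,BGM19}. For the 3-D Couette flow in Sobolev spaces, Bedrossian, Germain and Masmoudi \cite{BGM17} obtained $\beta\le3/2$, and Wei and Zhang \cite{WZ21} obtained $\beta\le1$. Li, Wei and Zhang \cite{LWZ} obtained $\beta\le7/4$ for the 3-D Kolmogorov flow.

The last result rests on enhanced dissipation at the rate $\nu^{1/2}$ for the linearization at a sinusoidal profile. Beck and Wayne \cite{BW} treated this linearization without its nonlocal term by hypocoercivity \cite{Villani}. The full operator was later treated by wave operators \cite{WZZ}, by resolvent estimates \cite{IMM,LWZ}, and by hypocoercivity with time-dependent weights \cite{WZ19}.

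For $U^*$, Feng, Shi and Wang \cite{FSW} proved enhanced dissipation of passive scalars, and Shi and Wang \cite{SW} proved $\beta\le7/4$. The argument of \cite{SW}, which is the only one known to us, follows the scheme of \cite{LWZ}. It imports the resolvent estimates of \cite{FSW,LWZ} and the Gearhart-Pr\"uss theorem of \cite{Wei}, converts them into weighted space-time estimates, and closes a bootstrap on two functionals after a long case analysis of the nonlinear terms.

\subsection{Main problem and result}

Our purpose is to prove the theorem of \cite{SW} by a short argument which imports none of these results. The perturbation $V=(v_1,v_2,v_3)=U-U^*$ solves
\begin{equation}\label{eq:V}
\begin{cases}
\partial_tV-\nu\Delta V+U^*\cdot\nabla V+v_3\partial_yU^*+\nabla P=-V\cdot\nabla V,\\
\dv V=0,\qquad V(0)=V_0.
\end{cases}
\end{equation}
Write $\partial_i=\partial_{x_i}$ for $i=1,2$, and $\omega_3=\partial_1v_2-\partial_2v_1$. Let $P_0u$ be the average of $u$ in $x=(x_1,x_2)$, let $u_{\neq}=u-P_0u$, and let $X_0$ be the space with norm
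$$
\|u\|_{X_0}^2=\|P_0u\|_{H^2}^2+\|\partial_1u\|_{H^2}^2+\|\partial_2u\|_{H^2}^2 .
$$

\begin{theorem}[{\cite[Theorem 1.1]{SW}}]\label{thm:main}
For every $\delta>1$ there are $c_0,\epsilon,\nu_0\in(0,1)$ and $C_0>0$, depending only on $\delta$, with the following property. If $0<\nu<\nu_0$ and $V_0\in X_0$ is divergence free with
$$
\|V_0\|_{X_0}\le c_0\nu^{7/4},
$$
then the solution of \eqref{eq:V} exists for all $t\ge0$ and satisfies
\begin{gather}
\|v_3(t)\|_{X_0}+e^{\epsilon\nu^{1/2}t}\sum_{i=1}^2\big(\|\partial_i\Delta v_3(t)\|_{L^2}+\|\partial_i\omega_3(t)\|_{L^2}\big)\le C_0\|V_0\|_{X_0},\label{eq:main1}\\
\|V(t)\|_{X_0}\le C_0\nu^{-1}\|V_0\|_{X_0}.\label{eq:main2}
\end{gather}
\end{theorem}

The proof also shows that the loss $\nu^{-1}$ comes from a single number, the mean of $v_3$. When this mean vanishes, $7/4$ can be replaced by $3/2$, see Remark \ref{rem:mean}.

\subsection{Ideas and sketch of the proof}

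Let $\cE$ be the size of $\nabla_x(\Delta v_3,\omega_3)$ in $L^2$. The main observation is that the nonlinear terms in the equations for $\Delta v_3$ and $\omega_3$ can be written as $\dv f$ with
\begin{equation}\label{eq:idea}
\|\nabla_xf\|_{L^2}\lesssim\|V\|_{X_0}\,\cE .
\end{equation}
This needs only incompressibility and the H\"older and Sobolev inequalities. In contrast with \cite[Lemma 4.4]{SW}, no dissipation norm appears on the right. Hence the single assumption $\|V\|_{X_0}\le\eta\nu^{3/4}$ implies that, over a time interval of length $\nu^{-1/2}$, the nonlinear terms cause a relative error $O(\eta)$ in $\cE$.

All that is required of the linear flow is therefore that it contracts by a fixed factor over such an interval. We prove this directly. The Fourier coefficients solve a real three-term system, we differentiate four explicit quadratic forms along it, and both coercivity estimates that are needed follow from one telescoping sum.

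Finally, $P_0v_3$ is a constant, so there is no zero mode of $\Delta v_3$ to estimate. One energy estimate for the whole of $V$ then gives \eqref{eq:main2}, and this recovers the assumption when $\|V_0\|_{X_0}\ll\nu^{3/4+1}$.

Several ingredients are borrowed. The formulation in $(\Delta v_3,\omega_3)$, the modified inner product of Section \ref{sec.3} and the division of time into intervals of length $\nu^{-1/2}$ are taken from \cite{LWZ,SW}. The unknown $\Delta v_3+m\omega_3$ is due to Shi and Wang \cite{SW}, and the role of the mean normal velocity in the lift-up effect is identified in \cite{LWZ}. The linear estimate is not new. Our proof of it is a version, written on Fourier coefficients, of the method of Wei and Zhang \cite{WZ19}, to whom the time weights and the use of the conserved form $Q$ are due; see also \cite{CJWZ}. Three-term recurrences for sinusoidal flows go back to Meshalkin and Sinai \cite{MS}, and iterating a one-step contraction is a standard device, see for instance \cite{CKRZ}.

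Section \ref{sec.2} fixes notation and records some elementary facts. Section \ref{sec.3} proves the linear estimate, and Section \ref{sec.4} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec.2}

\subsection{Notations}

All constants, including those implicit in $\lesssim$ and $\approx$, depend only on $\delta$. The norm and inner product of $L^2(\T^3)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We put $\nabla_x=(\partial_1,\partial_2)$, $\Delta_x=\partial_1^2+\partial_2^2$ and $\Lambda=(1-\Delta_x)^{1/2}$. The inequality $\|u_{\neq}\|\le\|\nabla_xu\|$ is used without comment. By Plancherel's theorem,
\begin{equation}\label{eq:X0}
\|u\|_{X_0}\approx\|u\|_{H^2}+\|\nabla_xu\|_{H^2}\approx\Big|\int_{\T^3}u\Big|+\|\Lambda\Delta u\| .
\end{equation}
Since $H^2(\T^3)$ is an algebra, so is $X_0$.

\subsection{Local solutions and incompressibility}

With the Leray projection $\mathbb P$, equation \eqref{eq:V} reads
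\begin{equation}\label{eq:Leray}
\partial_tV-\nu\Delta V=-\mathbb P\dv(U^*\otimes V+V\otimes U^*+V\otimes V),
\end{equation}
where $\dv(V\otimes W)=V\cdot\nabla W$ for divergence free $V$. The space $X_0$ is an algebra on which $\mathbb P$ is bounded, and $\|\nabla e^{\nu t\Delta}u\|_{X_0}\le(\nu t)^{-1/2}\|u\|_{X_0}$. So the usual fixed point argument gives a unique maximal solution $V\in C([0,T^*);X_0)$, and $\|V(t)\|_{X_0}$ is unbounded if $T^*<\infty$. The energy estimate for the heat equation gives $\nabla V\in L^2(0,T;X_0)$ for $T<T^*$, which justifies the energy identities of Section \ref{sec.4}.

By \eqref{eq:Leray}, the mean of $V$ is conserved. Averaging $\dv V=0$ in $x$ gives $\partial_yP_0v_3=0$. Hence
\begin{equation}\label{eq:a}
a:=P_0v_3\ \text{ is independent of $t$ and $y$},\qquad |a|\lesssim\|V_0\|_{X_0}.
\end{equation}

\begin{lemma}\label{lem:divcurl}
Every divergence free $V\in X_0$ satisfies
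$$
\|\nabla_x^2V\|+\|(v_3)_{\neq}\|_{X_0}\lesssim\|\nabla_x\Delta v_3\|+\|\nabla_x\omega_3\| .
$$
\end{lemma}

\begin{proof}
First, $\|(v_3)_{\neq}\|_{X_0}=\|\nabla_xv_3\|_{H^2}\lesssim\|\nabla_x\Delta v_3\|$. Next, for fixed $y$ the planar field $(v_1,v_2)$ has curl $\omega_3$ and divergence $-\partial_yv_3$. Therefore $\|\nabla_xV\|^2=\|\omega_3\|^2+\|\nabla v_3\|^2$. Apply this identity to $\partial_1V$ and $\partial_2V$.
\end{proof}

\section{Decay estimate for the linearized equation}\label{sec.3}

For $\theta\in\{0,1\}$ and functions with $P_0u=0$, define
$$
B_\theta=1+\theta m^2\Delta^{-1},\qquad \cL_\theta=-\nu\Delta+U^*\cdot\nabla B_\theta,\qquad \|u\|_\theta^2=\langle B_\theta u,u\rangle .
$$
On such functions $-\Delta\ge1$, so that $1-m^2\le B_\theta\le1$ and $\|u\|_\theta\approx\|u\|$. This is where $\delta>1$ is used.

Suppose that $(\partial_t+\cL_\theta)u=\dv f$, and pair the equation with $B_\theta u$. The transport term vanishes because $U^*\cdot\nabla$ is skew-symmetric, and $|\langle f,\nabla B_\theta u\rangle|\le\|f\|\|\nabla u\|_\theta$. Thus
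\begin{equation}\label{eq:energy}
\frac{d}{dt}\|u\|_\theta^2+\nu\|\nabla u\|_\theta^2\le\nu^{-1}\|f\|^2 .
\end{equation}
We need only one further linear fact.

\begin{proposition}\label{prop:linear}
There are $\rho,\nu_0\in(0,1)$ such that, for $0<\nu<\nu_0$, $\theta\in\{0,1\}$ and $\tau=\nu^{-1/2}$,
$$
\|e^{-\tau\cL_\theta}u\|_\theta\le\rho\|u\|_\theta\qquad\text{for all $u\in L^2$ with $P_0u=0$.}
$$
\end{proposition}

We reduce the proposition to a system of ordinary differential equations, and then prove two lemmas about that system.

\subsection{Fourier coefficients and quadratic forms}

The operator $\cL_\theta$ preserves each horizontal frequency $k\in\Z^2\setminus\{0\}$. Fix $k$, and choose $\phi$ so that $k_1U_1^*+k_2U_2^*=-\delta^2|k|\sin\xi$, where $\xi=my+\phi$. At this frequency $U^*\cdot\nabla$ is multiplication by $\frac12\delta^2|k|(e^{-i\xi}-e^{i\xi})$, and $B_\theta$ multiplies $e^{ik\cdot x+in\xi}$ by
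$$
b_n=1-\frac{\theta}{\alpha^2+n^2}\in[1-m^2,1],\qquad\alpha=\delta|k| .
$$
Put
\begin{equation}\label{eq:scaling}
u=e^{-\nu|k|^2t}\sum_{n\in\Z}\frac{w_n(s)}{b_n}\,e^{ik\cdot x+in\xi},\qquad s=\frac{\delta^2|k|}{2}\,t,\qquad\mu=\frac{2\nu}{\delta^4|k|}.
\end{equation}
Then $(\partial_t+\cL_\theta)u=0$ becomes
\begin{equation}\label{eq:w}
w_n'=(Aw)_n-\mu n^2w_n,\qquad (Aw)_n=b_n(w_{n-1}-w_{n+1}).
\end{equation}
The coefficients are real, so the real and imaginary parts of $w$ solve \eqref{eq:w} separately.

For a real, rapidly decreasing sequence $w$, let $z_n=w_{n-1}+w_{n+1}$, and define
\begin{align*}
E(w)&=\sum b_n^{-1}w_n^2, & J(w)&=\sum nw_nz_n=\sum(2n+1)w_nw_{n+1},\\
G(w)&=\sum b_n^{-1}n^2w_n^2, & Q(w)&=4E(w)-E(Aw).
\end{align*}
Since $(w_{n-1}-w_{n+1})^2=2w_{n-1}^2+2w_{n+1}^2-z_n^2$, we have
$$
Q(w)=\sum b_nz_n^2+\sum d_nw_n^2,\qquad d_n=4b_n^{-1}-2b_{n-1}-2b_{n+1}.
$$
The derivative of $J$ will produce the similar form
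$$
R(w)=\sum b_nz_n^2+\sum r_nw_n^2,\qquad r_n=2n(b_{n+1}-b_{n-1})=\frac{8\theta n^2}{(\alpha^2+(n-1)^2)(\alpha^2+(n+1)^2)} .
$$
As $\alpha>1$, we have $\alpha^2+(n\pm1)^2\approx\alpha^2+n^2$, and so
\begin{equation}\label{eq:dr}
0\le d_n\lesssim\frac{\theta}{\alpha^2+n^2},\qquad r_n\ge0,\qquad r_n\gtrsim\frac{\theta}{n^2}\ \text{ for }|n|\ge\alpha .
\end{equation}

\begin{lemma}\label{lem:forms}
Uniformly in $k$ and $\theta$,
$$
J^2\le GQ,\qquad Q\lesssim R,\qquad sE\lesssim G+s^2Q\quad\text{for all }s\ge1 .
$$
\end{lemma}

\begin{proof}
The first inequality follows from the Cauchy-Schwarz inequality and $\sum b_nz_n^2\le Q$. For an integer $L\ge1$, telescoping gives
$$
w_n=(-1)^Lw_{n+2L}+\sum_{j=0}^{L-1}(-1)^jz_{n+2j+1},\qquad\text{hence}\qquad w_n^2\le2w_{n+2L}^2+2L\sum_jz_j^2 .
$$
Summing over $|n|<L$, we get
\begin{equation}\label{eq:shift}
\sum_{|n|<L}w_n^2\le2\sum_{L<n<3L}w_n^2+4L^2\sum z_n^2 .
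\end{equation}
With $L=\lceil\alpha\rceil$, the bounds \eqref{eq:dr} and \eqref{eq:shift} give
$$
\sum d_nw_n^2\lesssim\frac{\theta}{L^2}\sum_{|n|<L}w_n^2+\theta\sum_{|n|\ge L}\frac{w_n^2}{n^2}\lesssim\sum z_n^2+\theta\sum_{|n|\ge L}\frac{w_n^2}{n^2}\lesssim R,
$$
which proves the second inequality. For any $L$, \eqref{eq:shift} also gives $E\lesssim L^{-2}G+L^2Q$. Taking $L=\lceil s^{1/2}\rceil$ proves the third.
\end{proof}

\subsection{Enhanced dissipation decay}

\begin{lemma}\label{lem:ode}
There are $\mu_0,\rho\in(0,1)$, independent of $k$ and $\theta$, such that for $0<\mu\le\mu_0$ every real, rapidly decreasing solution of \eqref{eq:w} satisfies
$$
E(w(s))\le\rho^2E(w(0))\qquad\text{for }s\ge(2\mu)^{-1/2}.
$$
\end{lemma}

\begin{proof}
A form written without argument is evaluated at $w(s)$, and $nw$ denotes the sequence $(nw_n)$.

\smallskip
\noindent{\bf Step 1. The derivatives of the forms.} We claim that
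\begin{equation}\label{eq:derivs}
\begin{aligned}
E'&=-2\mu G, &\qquad J'&=R-\mu J-2\mu J(nw),\\
G'&=2J-2\mu G(nw), & Q'&\le8\mu E-2\mu Q(nw).
\end{aligned}
\end{equation}
Consider first the contribution of $A$. The flow $w'=Aw$ conserves $E(w)$, because $\sum w_n(w_{n-1}-w_{n+1})=0$. Since $Aw$ solves the same equation, this flow also conserves $E(Aw)$, and hence $Q$. The contribution of $A$ to $G'$ is $2\sum n^2w_n(w_{n-1}-w_{n+1})=2J$. Its contribution to $J'$ is
\begin{align*}
&\sum b_n(w_{n-1}-w_{n+1})\big((2n-1)w_{n-1}+(2n+1)w_{n+1}\big)\\
&\qquad=\sum b_n\big(z_n^2+2(n-1)w_{n-1}^2-2(n+1)w_{n+1}^2\big)=R .
\end{align*}
Next, since $j^2+l^2=2jl+(j-l)^2$, the viscous term contributes
$$
-2\mu F(nw)-\mu\sum(j-l)^2F_{jl}w_jw_l
$$
to the derivative of any form $F=\sum F_{jl}w_jw_l$. The last sum vanishes for $F=E$ and $F=G$, and equals $J$ for $F=J$. For $F=Q$ it equals $8\sum b_nw_{n-1}w_{n+1}$, which is at most $8E$ in absolute value. This proves \eqref{eq:derivs}.

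\smallskip
\noindent{\bf Step 2. The time-weighted form.} By Lemma \ref{lem:forms} we may fix a constant $K>0$ with $5Q\le2KR$. The quadratic form
$$
M_s=K^2sG-2Ks^2J+s^3Q
$$
is nonnegative for $s\ge0$, because $J^2\le GQ$. By \eqref{eq:derivs},
$$
\frac{d}{ds}M_s(w(s))\le K^2G+(2K^2-4K+2K\mu s)\,sJ+s^2(3Q-2KR)+8\mu s^3E-2\mu M_s(nw).
$$
The last term is nonpositive, and the third is at most $-2s^2Q$. When $\mu s\le1$, the second is at most $CG+s^2Q$. Hence
\begin{equation}\label{eq:M}
\frac{d}{ds}M_s(w(s))+s^2Q\le CG+8\mu s^3E\qquad\text{for }0\le s\le\mu^{-1}.
\end{equation}

\smallskip
\noindent{\bf Step 3. The decay of $E$.} Write $E_s=E(w(s))$, and let $2\le S\le\mu^{-1}$. By \eqref{eq:derivs}, $E_s$ is nonincreasing and $2\mu\int_0^SG\,ds=E_0-E_S$. We use the third inequality of Lemma \ref{lem:forms}, and then integrate \eqref{eq:M}, noting that $M_0=0$ and $M_S\ge0$. This gives
$$
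S^2E_S\lesssim\int_1^SsE_s\,ds\lesssim\int_0^S(G+s^2Q)\,ds\lesssim\mu^{-1}(E_0-E_S)+\mu S^4E_0 .
$$
In terms of $\kappa=\mu S^2$, we have shown that
$$
\kappa E_S\le C_1(E_0-E_S)+C_1\kappa^2E_0,
$$
where $C_1\ge1$ depends only on $\delta$. Now take $\kappa=1/(2C_1)$ and $\mu_0=\kappa/4$. For $\mu\le\mu_0$, the time $S=(\kappa/\mu)^{1/2}$ satisfies $2\le S\le(2\mu)^{-1/2}\le\mu^{-1}$, and so
$$
E_S\le\rho^2E_0,\qquad\rho^2=\frac{C_1+\kappa/2}{C_1+\kappa}<1 .
$$
The lemma follows, since $E_s$ is nonincreasing.
\end{proof}

\begin{proof}[The proof of Proposition {\rm\ref{prop:linear}}]
Distinct frequencies $k$ are orthogonal for $\|\cdot\|_\theta$. By density, it suffices to treat smooth data with a single $k$. The solution is then smooth, so $w$ in \eqref{eq:scaling} is rapidly decreasing, and
$$
\|u(t)\|_\theta^2=|\T^3|\,e^{-2\nu|k|^2t}\big(E(\operatorname{Re}w(s))+E(\operatorname{Im}w(s))\big).
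$$
We have $\mu\le2\nu$, and $t=\tau$ corresponds to $\mu s^2=|k|/2\ge1/2$. Lemma \ref{lem:ode} gives the result with $\nu_0=\mu_0/2$.
\end{proof}

\section{Nonlinear stability threshold}\label{sec.4}

From now on, $0<\nu<\nu_0$, $V$ is the maximal solution of \eqref{eq:V}, and $N=V\cdot\nabla V$. Let $W=U^*\cdot\nabla V+v_3\partial_yU^*$. Since $\dv W=2\partial_yU^*\cdot\nabla v_3$ and $\partial_yU^*=m(U_2^*,-U_1^*,0)$, we have
$$
\Delta W_3-\partial_y\dv W=U^*\cdot\nabla(\Delta v_3+m^2v_3),\qquad\partial_1W_2-\partial_2W_1=U^*\cdot\nabla(\omega_3-mv_3).
$$
The two operations applied here to $W$ annihilate gradients, and they send $V$ to $\Delta v_3$ and $\omega_3$. We apply them to \eqref{eq:V} and set
$$
q_1=\Delta v_3,\qquad q_0=\Delta v_3+m\omega_3 .
$$
Then $P_0q_\theta=0$ by \eqref{eq:a}, and, using $N_j=\dv(v_jV)$, we obtain
\begin{equation}\label{eq:q}
(\partial_t+\cL_\theta)q_\theta=\dv f_\theta,\qquad\theta=0,1,
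\end{equation}
where
$$
f_1=(-\partial_1N_3,\,-\partial_2N_3,\,\partial_1N_1+\partial_2N_2),\qquad f_0=f_1+m\partial_2(v_1V)-m\partial_1(v_2V).
$$
Define
$$
\cE^2=\sum_{\theta=0}^1\|\nabla_xq_\theta\|_\theta^2,\qquad\cD^2=\sum_{\theta=0}^1\|\nabla\nabla_xq_\theta\|_\theta^2 .
$$
Clearly $\cE\le\cD$, and
\begin{equation}\label{eq:equiv}
\cE\approx\|\nabla_x\Delta v_3\|+\|\nabla_x\omega_3\|\lesssim\|V\|_{X_0}.
\end{equation}
Lemma \ref{lem:divcurl}, applied to $V$ and to its first derivatives, gives
\begin{equation}\label{eq:control}
\|\nabla_x^2V\|+\|v_3-a\|_{X_0}\lesssim\cE,\qquad\|\nabla\nabla_x^2V\|\lesssim\cD .
\end{equation}

\subsection{The estimate of nonlinear terms}

\begin{lemma}\label{lem:nonlinear}
For $\theta=0,1$, we have $\|\nabla_xf_\theta\|\lesssim\|V\|_{X_0}\,\cE$.
\end{lemma}

\begin{proof}
We have $\partial_iN_3=V\cdot\nabla\partial_iv_3+\partial_iV\cdot\nabla v_3$. Since $\partial_1v_1+\partial_2v_2=-\partial_yv_3$, we also have
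$$
\partial_1N_1+\partial_2N_2=-V\cdot\nabla\partial_yv_3+\sum_{i,j=1}^2\partial_iv_j\,\partial_jv_i+\sum_{i=1}^2\partial_iv_3\,\partial_yv_i .
$$
So each component of $f_\theta$ is a linear combination of products of the four types
$$
V\,\nabla_xV,\qquad\nabla_xV\,\nabla_xV,\qquad V\,\nabla^2v_3,\qquad\nabla V\,\nabla v_3 .
$$
With the notation $[u]=|u|+|\nabla_xu|$, the product rule and H\"older's inequality give
$$
\|\nabla_xf_\theta\|\lesssim\big\|[V]\big\|_{L^\infty}\big\|[\nabla_xV]+[\nabla^2v_3]\big\|_{L^2}+\big\|[\nabla V]\big\|_{L^4}\big\|[\nabla v_3]\big\|_{L^4}.
$$
Now use \eqref{eq:X0} and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. In both products, the first factor is at most $C\|V\|_{X_0}$ and the second is at most $C(\|\nabla_x^2V\|+\|v_3-a\|_{X_0})$. The lemma follows from \eqref{eq:control}.
\end{proof}

\subsection{The estimates of velocity and vorticity}

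The only bootstrap assumption is that, for some $T<T^*$,
\begin{equation}\label{eq:boot}
\|V(t)\|_{X_0}\le\eta\nu^{3/4}\qquad\text{for }0\le t\le T .
\end{equation}

\begin{proposition}\label{prop:decay}
There are $\eta,\epsilon\in(0,1)$, depending only on $\delta$, such that \eqref{eq:boot} implies
$$
\cE(t)\le4e^{-\epsilon\nu^{1/2}t}\cE(0)\quad\text{for }0\le t\le T,\qquad\nu\int_0^T\cD^2\,dt\lesssim\cE(0)^2 .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:nonlinear} and \eqref{eq:boot},
\begin{equation}\label{eq:force}
\nu^{-1}\sum_\theta\|\nabla_xf_\theta\|^2\le C\eta^2\nu^{1/2}\cE^2 .
\end{equation}
Since $\nabla_x$ commutes with $\cL_\theta$, we may differentiate \eqref{eq:q} in $x$ and apply \eqref{eq:energy}. This gives
\begin{equation}\label{eq:ED}
\frac{d}{dt}\cE^2+\nu\cD^2\le C\eta^2\nu^{1/2}\cE^2 .
\end{equation}
Recall that $\tau=\nu^{-1/2}$. If $\eta$ is small, it follows that
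\begin{equation}\label{eq:window}
\cE(t)\le2\cE(t_0)\qquad\text{for }0\le t_0\le t\le\min\{t_0+\tau,T\}.
\end{equation}

Suppose that $t_0+\tau\le T$, and write
$$
\nabla_xq_\theta(t)=e^{-(t-t_0)\cL_\theta}\nabla_xq_\theta(t_0)+h_\theta(t).
$$
The remainder $h_\theta$ solves the same forced equation as $\nabla_xq_\theta$, and $h_\theta(t_0)=0$. By \eqref{eq:energy}, \eqref{eq:force} and \eqref{eq:window},
$$
\sum_\theta\|h_\theta(t_0+\tau)\|_\theta^2\le C\eta^2\nu^{1/2}\int_{t_0}^{t_0+\tau}\cE^2\,dt\le C\eta^2\cE(t_0)^2 .
$$
Proposition \ref{prop:linear} and the triangle inequality now give
$$
\cE(t_0+\tau)\le(\rho+C\eta)\,\cE(t_0).
$$
Define $\epsilon\in(0,\log2)$ by $e^{-\epsilon}=(1+\rho)/2$, and fix $\eta$ so small that also $\rho+C\eta\le e^{-\epsilon}$. Then $\cE(j\tau)\le e^{-\epsilon j}\cE(0)$ for all integers $0\le j\le T/\tau$. Together with \eqref{eq:window}, this proves the first estimate. The second follows by inserting the first into \eqref{eq:ED} and integrating.
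\end{proof}

\subsection{Global nonlinear stability}

It remains to recover \eqref{eq:boot}, with $\eta$ as fixed in Proposition \ref{prop:decay}.

\begin{proposition}\label{prop:X0}
If \eqref{eq:boot} holds, then $\|V(t)\|_{X_0}\lesssim\nu^{-1}\|V_0\|_{X_0}$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
Let $Y=\|\Lambda\Delta V\|$ and $Z=\|\nabla\Lambda\Delta V\|$. Poincar\'e's inequality gives $mY\le Z$. By \eqref{eq:X0} and the conservation of the mean, it suffices to bound $Y$. Apply $\Lambda\Delta$ to \eqref{eq:V} and pair with $\Lambda\Delta V$. The pressure drops out, and
$$
\frac12\frac{d}{dt}Y^2+\nu Z^2=-\langle\Lambda\Delta W,\Lambda\Delta V\rangle-\langle\Lambda\Delta N,\Lambda\Delta V\rangle=:I_1+I_2 .
$$

\smallskip
\noindent{\bf Step 1. The estimate of $I_1$.} Since $U^*$ depends only on $y$,
$$
\Lambda\Delta W=U^*\cdot\nabla\Lambda\Delta V+2\partial_yU^*\cdot\nabla\partial_y\Lambda V-m^2U^*\cdot\nabla\Lambda V+\Lambda\Delta(v_3\partial_yU^*).
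$$
The first term does not contribute to $I_1$. In the next two, $\nabla$ acts only in $x$, because $U_3^*=0$. So \eqref{eq:control} gives
$$
|I_1|\lesssim\big(\|\nabla\nabla_x^2V\|+\|v_3\|_{X_0}\big)Y\lesssim(\cD+|a|)\,Y .
$$

\smallskip
\noindent{\bf Step 2. The estimate of $I_2$.} By \eqref{eq:a},
$$
N=a\,\partial_yP_0V+\dv\big(V\otimes V_{\neq}+V_{\neq}\otimes P_0V\big).
$$
The first term does not contribute to $I_2$, because $a\partial_yP_0$ is skew-symmetric. In the second we integrate by parts and use that $X_0$ is an algebra, which gives $|I_2|\lesssim\|V\|_{X_0}\|V_{\neq}\|_{X_0}Z$. By interpolation and \eqref{eq:control},
$$
\|V_{\neq}\|_{X_0}^2\approx\|\Lambda\Delta V_{\neq}\|^2\le\|\Lambda\nabla V_{\neq}\|\,Z\lesssim\|\nabla\nabla_x^2V\|\,Z\lesssim\cD Z .
$$
Therefore \eqref{eq:boot} and Young's inequality yield
$$
|I_2|\le C\nu^{3/4}Z^{3/2}\cD^{1/2}\le\frac\nu4Z^2+C\cD^2 .
$$

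\smallskip
\noindent{\bf Step 3. The estimate of $Y$.} Steps 1 and 2 give
\begin{equation}\label{eq:Y}
\frac{d}{dt}Y^2+\frac32m^2\nu Y^2\lesssim(\cD+|a|)\,Y+\cD^2 .
\end{equation}
By Young's inequality, $\frac{d}{dt}Y^2+m^2\nu Y^2\lesssim\nu^{-1}(\cD^2+a^2)$. Gr\"onwall's inequality, Proposition \ref{prop:decay}, \eqref{eq:equiv} and \eqref{eq:a} then give
$$
Y(t)^2\lesssim Y(0)^2+\nu^{-1}\int_0^T\cD^2\,dt+\nu^{-2}a^2\lesssim\nu^{-2}\|V_0\|_{X_0}^2,
$$
as required.
\end{proof}

\begin{proof}[The proof of Theorem {\rm\ref{thm:main}}]
Take $\nu_0$ from Proposition \ref{prop:linear}, and $\eta,\epsilon$ from Proposition \ref{prop:decay}. Suppose that \eqref{eq:boot} holds on $[0,T]$. On this interval, \eqref{eq:main1} follows from Proposition \ref{prop:decay}, \eqref{eq:equiv}, \eqref{eq:a} and the bound $\|v_3\|_{X_0}\lesssim|a|+\cE$ in \eqref{eq:control}. The estimate \eqref{eq:main2} is Proposition \ref{prop:X0}. Both hold with a constant $C_0\ge1$ that depends only on $\delta$.

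Let $c_0=\eta/(2C_0)$. Then \eqref{eq:boot} holds strictly at $t=0$. Whenever it holds on $[0,T]$, the estimate \eqref{eq:main2} improves it to
$$
\|V(t)\|_{X_0}\le C_0c_0\nu^{3/4}=\tfrac12\eta\nu^{3/4}\qquad\text{for }0\le t\le T.
$$
By continuity, \eqref{eq:boot} holds for every $T<T^*$. So $\|V\|_{X_0}$ is bounded and $T^*=\infty$, and \eqref{eq:main1} and \eqref{eq:main2} hold for all $t\ge0$.
\end{proof}

\begin{remark}\label{rem:mean}
Suppose that $v_3$ has mean zero initially, that is, $a=0$, and assume \eqref{eq:boot}. Multiplying \eqref{eq:ED} by $e^{\epsilon\nu^{1/2}t}$ and using Proposition \ref{prop:decay} gives $\nu\int_0^Te^{\epsilon\nu^{1/2}t}\cD^2\,dt\lesssim\cE(0)^2$. Hence $\int_0^T\cD\,dt\lesssim\nu^{-3/4}\cE(0)$ by the Cauchy-Schwarz inequality. Integrating \eqref{eq:Y}, we find
$$
\sup_{[0,T]}Y^2\lesssim Y(0)^2+\nu^{-3/4}\cE(0)\sup_{[0,T]}Y+\nu^{-1}\cE(0)^2,
$$
and so $\|V\|_{X_0}\lesssim\nu^{-3/4}\|V_0\|_{X_0}$. For such data, the same continuity argument proves Theorem \ref{thm:main} under the weaker hypothesis $\|V_0\|_{X_0}\le c_0\nu^{3/2}$, with $\nu^{-3/4}$ in place of $\nu^{-1}$ in \eqref{eq:main2}. We do not claim that $7/4$ or $3/2$ is optimal.
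\end{remark}

\begin{thebibliography}{99}

\bibitem{BW}
M.~Beck and C.~E. Wayne.
\newblock Metastability and rapid convergence to quasi-stationary bar states for the two-dimensional Navier-Stokes equations.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 143(5):905--927, 2013.

\bibitem{BGM17}
J.~Bedrossian, P.~Germain, and N.~Masmoudi.
\newblock On the stability threshold for the 3D Couette flow in Sobolev regularity.
\newblock {\em Ann. of Math. (2)}, 185(2):541--608, 2017.

\bibitem{BGM19}
J.~Bedrossian, P.~Germain, and N.~Masmoudi.
\newblock Stability of the Couette flow at high Reynolds numbers in two dimensions and three dimensions.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 56(3):373--414, 2019.

\bibitem{CJWZ}
Q.~Chen, H.~Jia, D.~Wei, and Z.~Zhang.
\newblock Asymptotic stability of the Kolmogorov flow at high Reynolds numbers.
\newblock arXiv:2510.13181, 2025.

\bibitem{CKRZ}
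P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v{s}.
\newblock Diffusion and mixing in fluid flow.
\newblock {\em Ann. of Math. (2)}, 168(2):643--674, 2008.

\bibitem{FSW}
Y.~Feng, B.~Shi, and W.~Wang.
\newblock Dissipation enhancement of planar helical flows and applications to three-dimensional Kuramoto-Sivashinsky and Keller-Segel equations.
\newblock {\em J. Differential Equations}, 313:420--449, 2022.

\bibitem{IMM}
S.~Ibrahim, Y.~Maekawa, and N.~Masmoudi.
\newblock On pseudospectral bound for non-selfadjoint operators and its application to stability of Kolmogorov flows.
\newblock {\em Ann. PDE}, 5(2):Paper No. 14, 2019.

\bibitem{LWZ}
T.~Li, D.~Wei, and Z.~Zhang.
\newblock Pseudospectral bound and transition threshold for the 3D Kolmogorov flow.
\newblock {\em Comm. Pure Appl. Math.}, 73(3):465--557, 2020.

\bibitem{MS}
L.~D. Meshalkin and Ya.~G. Sinai.
\newblock Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid.
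\newblock {\em J. Appl. Math. Mech.}, 25(6):1700--1705, 1961.

\bibitem{SW}
B.~Shi and Y.~Wang.
\newblock Nonlinear stability and transition threshold for the planar helical flow.
\newblock arXiv:2404.11298, 2024.

\bibitem{TTRD}
L.~N. Trefethen, A.~E. Trefethen, S.~C. Reddy, and T.~A. Driscoll.
\newblock Hydrodynamic stability without eigenvalues.
\newblock {\em Science}, 261(5121):578--584, 1993.

\bibitem{Villani}
C.~Villani.
\newblock Hypocoercivity.
\newblock {\em Mem. Amer. Math. Soc.}, 202(950), 2009.

\bibitem{Wei}
D.~Wei.
\newblock Diffusion and mixing in fluid flow via the resolvent estimate.
\newblock {\em Sci. China Math.}, 64(3):507--518, 2021.

\bibitem{WZ19}
D.~Wei and Z.~Zhang.
\newblock Enhanced dissipation for the Kolmogorov flow via the hypocoercivity method.
\newblock {\em Sci. China Math.}, 62(6):1219--1232, 2019.

\bibitem{WZ21}
D.~Wei and Z.~Zhang.
\newblock Transition threshold for the 3D Couette flow in Sobolev space.
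\newblock {\em Comm. Pure Appl. Math.}, 74(11):2398--2479, 2021.

\bibitem{WZZ}
D.~Wei, Z.~Zhang, and W.~Zhao.
\newblock Linear inviscid damping and enhanced dissipation for the Kolmogorov flow.
\newblock {\em Adv. Math.}, 362:106963, 2020.

\end{thebibliography}

\end{document}
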